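# Smooth linearization of Poisson vector bundles and Ginzburg's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg computed the homogeneous Poisson $K$-ring of $\mathfrak g^*$ for compact semisimple $\mathfrak g$ and conjectured the answer when $\mathfrak g$ has no compact factors. We compute this ring for every real reductive $\mathfrak g$ and prove the conjecture. The main step is a necessary and sufficient condition for a smooth Poisson vector bundle on the dual of a real semisimple Lie algebra to be globally linearizable. We deduce it from a linearization theorem for equivariant bundles over any representation of a real reductive group.

## 1. Introduction

A *Poisson vector bundle* $E$ on a Poisson manifold $P$ is a representation of the cotangent algebroid, written as a bracket $\{f,s\}$ of functions and sections. Following Ginzburg [G], $E$ is *homogeneous* if every Poisson isotopy starting at the identity lifts to an isotopy of Poisson vector bundle automorphisms. The ring $KU^{\rm hom}_\pi(P)$ is the Grothendieck ring of homogeneous Hermitian Poisson vector bundles.

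Let $\tilde G$ be the simply connected group with Lie algebra $\mathfrak g$. Poisson vector bundles on $\mathfrak g^*$ are the same as $\tilde G$-equivariant bundles, through $\xi\cdot s=\{\xi,s\}$ for $\xi\in\mathfrak g$ [G, §3.2]. We call $E$ *linearizable* if $E\cong\mathfrak g^*\times E_0$ with the diagonal action. Everything is $C^\infty$ unless stated otherwise.

### Previous results

* Every Poisson vector bundle on $\mathfrak g^*$ is *homotopic* to $\mathfrak g^*\times E_0$. For semisimple $\mathfrak g$ it is also *formally* isomorphic to it at $0$ [G, Theorems 4.1 and 4.8].
* For *compact* semisimple $\mathfrak g$, every Poisson vector bundle is homogeneous and $KU^{\rm hom}_\pi(\mathfrak g^*)=R(\tilde G)$ [G, Theorem 4.3 and Corollary 4.4]. This rests on the vanishing of $H^1_\pi$ [C, GW].
* For $\mathfrak g$ semisimple of noncompact type, Ginzburg conjectured that every homogeneous Hermitian Poisson vector bundle on $\mathfrak g^*$ is trivial [G, Conjecture 4.7(1)].
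* Mărcuţ and Zeiser computed the smooth Poisson cohomology of $\mathfrak{sl}_2(\mathbb R)^*$ and $\mathfrak{sl}_2(\mathbb C)^*$ [MZ1, MZ2]. This classifies Poisson *line* bundles for these two algebras.

To my knowledge the conjecture has remained open, and no smooth linearization criterion was known for general noncompact semisimple $\mathfrak g$, even for line bundles.

### New results

**Theorem A.** *Let $\mathfrak g$ be a real reductive Lie algebra with $\tilde G$ noncompact. Every homogeneous Hermitian or Euclidean Poisson vector bundle on $\mathfrak g^*$ is Poisson-trivial. Hence, for every real reductive $\mathfrak g$,*
$$KU^{\rm hom}_\pi(\mathfrak g^*)=\begin{cases}R(\tilde G)&\text{if $\tilde G$ is compact,}\\ \mathbb Z&\text{otherwise.}\end{cases}$$

This proves the conjecture and also covers algebras with compact factors or a centre. There the expectation (K3) of [G], that the $K$-ring is the representation ring, fails for $KU^{\rm hom}_\pi$. For example, $\mathfrak{su}(2)\oplus\mathfrak{sl}_2(\mathbb R)$ has unitary representation ring $R(SU(2))$, but its homogeneous $K$-ring is $\mathbb Z$.

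For reductive $\mathfrak g$, identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form. Call $x$ *regular* if its centralizer $\mathfrak g_x$ is a Cartan subalgebra. Let $\mathfrak z$ be the centre of $\mathfrak g$, and let $\mathbf G'$ be the simply connected algebraic $\mathbb R$-group with Lie algebra $[\mathfrak g,\mathfrak g]$. Put
$$G=\mathbf G'(\mathbb R)\times SO(2)^{\dim\mathfrak z},\qquad \Gamma=\ker(\tilde G\to G).$$
The group $G$ is connected and $\Gamma$ is central.

**Theorem B.** *Let $\mathfrak g$ be real semisimple and let $E$ be any real or complex Poisson vector bundle on $\mathfrak g^*$. The following are equivalent.*

1. *$E$ is linearizable.*
2. *For every regular $x$, the $\tilde G_x$-modules $E_x$ and $E_0$ are isomorphic.*
3. *For every regular $x$, the group $\Gamma$ acts trivially on $E_x$, and $\mathfrak g_x$ acts diagonalizably on $E_x\otimes_{\mathbb R}\mathbb C$ with weights in the weight lattice.*

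Condition 3 is automatic for compact $\mathfrak g$. In general, it says exactly when Ginzburg's homotopy and formal equivalences can be replaced by a global smooth isomorphism.

**Corollary C.** *Let $\mathfrak g$ be real reductive. A Poisson vector field on $\mathfrak g^*$ is Hamiltonian if and only if it is tangent to each regular orbit and Hamiltonian on it.*

No regularity of the leafwise Hamiltonians from orbit to orbit is assumed.

These results rest on Theorem 5, which applies to every representation of a real reductive group. Splitting the problem into a formal part and a flat part, and controlling the flat part by contraction, is Sternberg's idea [S]; it is also used in [MZ1, MZ2]. We combine it with a rescaling that permits induction over Luna slices, so no explicit homotopy operators are needed.

## 2. Preliminaries

A *reductive group* means $L=\mathbf L(\mathbb R)$, where $\mathbf L$ is a linear algebraic $\mathbb R$-group with reductive identity component. It has finitely many components. A *module* $V$ is a finite-dimensional real algebraic representation; modules are completely reducible. We use three known facts.

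**(F1)** [RS], [HSS, §3, Quotient Theorem]. Each orbit closure in $V$ contains exactly one closed orbit. Let $q:V\to V/\!\!/L$ be the resulting quotient map. For a suitable inner product and maximal compact subgroup $K$, the closed set $M$ of minimal vectors meets exactly the closed orbits, and $M/K\to V/\!\!/L$ is a homeomorphism.

In particular, $V/\!\!/L$ is locally compact, Hausdorff and second countable. If $C\subset V$ is closed and invariant, then $q(C)=q(C\cap M)$ is closed.

**(F2)** [L], [HSS, §3, Slice Theorem]. If $Ly$ is closed, then $H=L_y$ is reductive. Some invariant neighbourhood of $y$ is equivariantly diffeomorphic to $L\times_HS$, with $y$ corresponding to $[1,0]$. Here $S$ is an invariant open neighbourhood of $0$ in the $H$-module $W=V/\mathfrak ly$.

**(F3)** [B, RS]. One has $0\in\overline{Lx}$ if and only if all homogeneous invariant polynomials of positive degree vanish at $x$.

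Choose homogeneous generators $p_i$ of $\mathbb R[V]^L$, of degrees $d_i>0$. Put $d=\prod d_i$ and
$$\rho=\rho_V=\Big(\sum p_i^{2d/d_i}\Big)^{1/2d},\qquad N=\{\rho=0\},\qquad V^\circ=V\setminus N.$$
If there are no generators, then $\rho=0$. The function $\rho$ is invariant, continuous, positively homogeneous of degree one, and smooth on $V^\circ$. Fix a Euclidean norm on $V$.

**Lemma 1.** *There are $\varepsilon>0$ and a finite set $\Sigma\subset L$ such that*
$$\rho(x)<\varepsilon|x|\quad\Longrightarrow\quad |\gamma x|\le|x|/2\ \text{ for some }\gamma\in\Sigma.$$
*Every invariant neighbourhood of $0$ contains $\{\rho<\delta\}$ for some $\delta>0$.*

*Proof.* By (F3), the open sets $\{|\gamma x|<1/2\}$, $\gamma\in L$, cover the intersection of $N$ with the unit sphere. Take a finite subcover. On the rest of the sphere, $\rho\ge\varepsilon$ for some $\varepsilon>0$. Homogeneity gives the first claim. By iteration, every orbit in $\{\rho<\delta\}$ meets the closed ball of radius $\delta/\varepsilon$, which gives the second. ∎

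The map $w\mapsto\delta(1+\rho_W(w)^{2d})^{-1/2d}w$, with $d$ chosen for $W$, is an equivariant diffeomorphism $W\to\{\rho_W<\delta\}$. By (F2) and Lemma 1, every invariant neighbourhood of a closed orbit therefore contains one of the form $L\times_HW$. We call these neighbourhoods *tubes*.

**Lemma 2.** *Let $V'$ be $V$ or $V^\circ$, and choose a tube in $V'$ around each closed orbit in $V'$. There is a locally finite smooth invariant partition of unity on $V'$ subordinate to these tubes.*

*Proof.* Let $\Omega=L\times_HW$ be the tube around $Ly$. The closed set $q(V\setminus\Omega)$ misses $q(y)$. So $q(y)$ has arbitrarily small compact neighbourhoods $C$ with $q^{-1}(C)\subset\Omega$.

By Lemma 1, $L\times_H\{\rho_W\le\delta\}\subset q^{-1}(C)$ for small $\delta$. This set is closed in $\Omega$, hence in $q^{-1}(C)$, hence in $V$. A cutoff function of the polynomial $\rho_W^{2d}$ therefore extends by zero to a smooth invariant function $b\ge0$, supported in $q^{-1}(C)$, with $b(y)>0$.

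Continuous invariant functions descend to $V/\!\!/L$. The usual compact exhaustion of the open set $q(V')$ gives a locally finite family of such functions with positive sum. Divide by the sum. ∎

### Admissible bundles

Let $\mathbf S\subset\mathbf L$ be an $\mathbb R$-torus, with real Lie algebra $\mathfrak s$. A finite-dimensional real $\mathfrak s$-module is *integral* if its complexification is a direct sum of weight spaces whose weights are differentials of algebraic characters of $\mathbf S$. Equivalently, the operator $\exp(2\pi i\zeta)$ is the identity for each $\zeta$ in the cocharacter lattice in $\mathfrak s_{\mathbb C}$. Thus **integrality is a closed condition in continuous families**. It passes to subquotients, duals and tensor products.

An equivariant bundle $F$ is *admissible* if, for every $\mathbb R$-torus $\mathbf S$, every point $p$ fixed by $\mathfrak s$, and every $k$, the $\mathfrak s$-module $J^k_pF$ of $k$-jets of sections is integral. Complex bundles are regarded as real bundles in this definition.

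Below, $U$ denotes a manifold with trivial group action.

**Lemma 3.** *Let $F\to X$ be an admissible $L$-bundle, $H\subset L$ a reductive algebraic subgroup, $W$ an $H$-module, and $\beta:U\times W\to X$ a smooth $H$-map. Then $\beta^*F$ is an admissible $H$-bundle.*

*Proof.* Let $p$ be fixed by $\mathfrak s$. In coordinates centred at $p$ the action of $\mathfrak s$ is linear and integral, so the module $J_p^k\mathbb R$ of jets of functions is integral. The module $J^k_p(\beta^*F)$ is a quotient of $J^k_p\mathbb R\otimes J^k_{\beta(p)}F$. ∎

## 3. Constructing invariant sections

A section is *flat* along a set if all its derivatives, including the zeroth, vanish there. A section $s$ is *formally invariant* along an invariant set if $g\cdot s-s$ is flat there for every $g\in L$. Differentiating in $g$ shows that this flatness holds jointly in $g$ and the base point. In particular, $\xi\cdot s$ is flat there for all $\xi\in\mathfrak l$.

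**Proposition 4.** *Let $F$ be an admissible $L$-bundle on $U\times V$, let $A\subset U$ be closed (possibly empty), and let $s$ be a section formally invariant along $A\times V$. There is a smooth invariant section $\sigma$ such that*

* *$\sigma-s$ is flat along $A\times V$;*
* *$\sigma(u,0)=s(u,0)$ whenever $s(u,0)$ is fixed by $L$.*

*Proof.* We use lexicographic induction on $(\dim L,|\pi_0L|)$. So assume the statement for all proper reductive algebraic subgroups, with arbitrary $U,V,A,F$. Absorbing $V^L$ into $U$, we may assume $V^L=0$. Put
$$\Lambda=(A\times V)\cup(U\times\{0\}).$$

**Step 1. Formal correction.** Let $\mathcal J^k\to U$ be the bundle whose fibre at $u$ consists of the $k$-jets at $0$ of sections of $F|_{\{u\}\times V}$. The group $L$ acts on it fibrewise. Each fibre is a quotient of $J^k_{(u,0)}F$, so it is integral for the central torus $\mathbf Z$ of $\mathbf L^0$.

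The action of $\mathfrak l_{\mathbb C}$ on the complexified fibres therefore integrates, smoothly in $u$, to the product of $\mathbf Z(\mathbb C)$ and the simply connected group of $[\mathfrak l,\mathfrak l]_{\mathbb C}$. Averaging over a maximal compact subgroup gives the canonical projection onto the $\mathfrak l$-invariants. This projection is real and smooth in $u$. Averaging further over $\pi_0L$ gives smooth projections $R_k$ of $\mathcal J^k$ onto its $L$-invariants, compatible with truncation of jets.

Take a basis $\xi_i$ of $\mathfrak l$ and representatives $g_j$ of $\pi_0L$. Consider the bundle map $T=(\xi_i,\,g_j-1)_{i,j}$ on $\mathcal J^k$. Its kernel is the subbundle $\operatorname{im}R_k$, so $1-R_k=T'T$ for some smooth bundle map $T'$. Since $Tj^ks$ is flat along $A$, so is $(1-R_k)j^ks$.

Identify $F$, non-equivariantly, with the pullback of $F|_{U\times0}$. The jets $(R_k-1)j^ks$ define a formal power series in $x\in V$ whose coefficients are flat along $A$. Borel's construction multiplies its terms by cutoff functions and sums them in $C^\infty$. This yields a section $t$ with that Taylor series. Each summand is flat along $A\times V$, so $t$ is too. Also $t(u,0)=0$ whenever $s(u,0)$ is fixed.

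Replace $s$ by $s+t$. Now $s$ is formally invariant along $\Lambda$, and it suffices to prove:

$(*)$ *There is an invariant section $\sigma$ with $\sigma-s$ flat along $\Lambda$.*

If $V=0$, take $\sigma=s$. This includes the base of the induction. Otherwise, pull $F$ and $s$ back to $U\times(V\oplus V^*)$. The hypotheses persist by Lemma 3, and a solution of $(*)$ there restricts to one on $U\times V$. The module $V\oplus V^*$ has no nonzero fixed vector and has a nonzero invariant quadratic form. We may therefore assume that $N$ is a proper algebraic subset of $V$.

**Step 2. Rescaling and induction.** Put
$$\hat U=U\times\mathbb R,\qquad \hat A=(A\times\mathbb R)\cup(U\times\{0\}),$$
$$\beta:\hat U\times V^\circ\to U\times V,\qquad\beta(u,r,y)=(u,ry).$$
The section $\hat s=\beta^*s$ is formally invariant along $\hat A\times V^\circ$.

Let $\Omega=L\times_HW$ be a tube in $V^\circ$. Since $V^L=0$, the subgroup $H$ is proper. By Lemma 3, the induction hypothesis applies to the restriction of $\beta^*F$ to $\hat U\times W$. It gives an $H$-invariant section whose difference from $\hat s$ is flat along $\hat A\times W$.

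Extend this section to an $L$-invariant section $\sigma_\Omega$ on $\hat U\times\Omega$. For $g\in L$ and $p\in\hat U\times W$,
$$g^{-1}\big((\sigma_\Omega-\hat s)(gp)\big)=(\sigma_\Omega-\hat s)(p)+(\hat s-g^{-1}\cdot\hat s)(p).$$
The right side is flat along $L\times\hat A\times W$. The map $(g,p)\mapsto gp$ is a submersion, so $\sigma_\Omega-\hat s$ is flat along $\hat A\times\Omega$.

Gluing with Lemma 2 gives an invariant section $\hat\sigma$ on $\hat U\times V^\circ$ such that $\hat\tau=\hat\sigma-\hat s$ is flat along $\hat A\times V^\circ$. For $x\in V^\circ$, define
$$\sigma(u,x)=\hat\sigma\big(u,\rho(x),x/\rho(x)\big)\in F_{(u,x)}.$$
This section is invariant, and $\tau=\sigma-s$ satisfies
$$\tau(u,x)=\hat\tau\big(u,\rho(x),x/\rho(x)\big).\tag{1}$$
In particular, $\tau$ is flat along $A\times V^\circ$. It remains to extend $\tau$ across $U\times N$.

**Step 3. Estimates.** Fix a closed ball $Q$ inside a coordinate ball of $U$, a trivialization of $F$ over the product of the latter with $V$, a radius $R$, and an integer $k$. We work with $u\in Q$ and $|x|\le R$. For $x\in V^\circ$, let $J(u,x)$ be the vector of all partial derivatives of $\tau$ of order at most $k$, in both variables.

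For $\gamma\in\Sigma$, invariance of $\sigma$ gives $\tau=\gamma^{-1}\cdot\tau+(\gamma^{-1}\cdot s-s)$. Differentiating,
$$J(u,x)=M_\gamma(u,x)\,J(u,\gamma x)+e_\gamma(u,x).\tag{2}$$
The matrix $M_\gamma$ and the vector $e_\gamma$ are smooth for all $x\in V$, and $e_\gamma$ is flat along $x=0$. Choose $C_1$ bounding all the $\|M_\gamma\|$ in our range. Then choose $m\ge1$ with $C_12^{-m}\le1/2$.

On the cone $\mathcal C=\{x\ne0:\rho(x)\ge\varepsilon|x|\}$ the following hold:

* $\rho(x)$ is comparable to $|x|$;
* $x/\rho(x)$ stays in a compact subset of $V^\circ$;
* by homogeneity, the derivatives of order $j$ of $\rho$ and of $x/\rho$ are $O(|x|^{1-j})$ and $O(|x|^{-j})$ respectively.

Every derivative of $\hat\tau$ vanishes to infinite order at $r=0$, uniformly on compact sets. So by (1) there is $C_2$ with $|J|\le C_2|x|^m$ for $x\in\mathcal C$. Enlarge $C_2$ so that also $|e_\gamma|\le C_2|x|^m$ throughout our range.

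Put $w=|J|/|x|^m$. If $x\in V^\circ\setminus\mathcal C$, choose $\gamma$ by Lemma 1. Then (2) gives
$$w(u,x)\le\tfrac12\,w(u,\gamma x)+C_2.$$
Each such step at least halves $|x|$ and preserves $\rho(x)>0$. So we reach $\mathcal C$ in finitely many steps. Induction on the number of steps gives
$$|J(u,x)|\le2C_2|x|^m\qquad(x\in V^\circ).\tag{3}$$

**Step 4. Extension across $N$.** Let $u\in\operatorname{int}Q$ and $x\in N$, with $|x|<R$. Define
$$\omega(u,x)=\limsup|J(p)-J(p')|,$$
where $p,p'\to(u,x)$ within the dense set $U\times V^\circ$. By (3), $\omega\le4C_2|x|^m$.

Since $J$ is bounded and $M_\gamma,e_\gamma$ are continuous, (2) gives $\omega(u,x)\le C_1\omega(u,\gamma x)$ for $x\neq 0$ and $\gamma$ as in Lemma 1. On $N\setminus\{0\}$ this can be iterated indefinitely. Hence
$$\omega(u,x)\le4C_2|x|^m(C_12^{-m})^n\quad\text{for every }n,$$
so $\omega=0$. As $k,Q,R$ were arbitrary, all derivatives of $\tau$ extend continuously to $U\times V$.

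A line segment in a coordinate chart with one endpoint outside $U\times N$ meets $U\times N$ in finitely many points. So the fundamental theorem of calculus holds along it for the extended derivatives. By continuity it holds along every segment. Thus the extension of $\tau$ is smooth.

The extension is flat along $U\times\{0\}$ by (3), and along $A\times V$ by continuity. The section $\sigma=s+\tau$ is invariant by continuity. This proves $(*)$. ∎

## 4. Linearization

**Theorem 5.** *Let $L$ be a reductive group, $V$ an $L$-module, and $E$ a smooth real or complex $L$-equivariant vector bundle on $V$. Then $E$ is admissible if and only if $E_0$ is integral for every $\mathbb R$-torus and $E\cong V\times E_0$ equivariantly.*

*Proof.* The "if" direction is Lemma 3, applied to the map from $V$ to a point.

Suppose $E$ is admissible. Taking $k=0$ and $p=0$ shows that $E_0$ is integral. Let $L\times_HW$ be a tube around a closed orbit $Ly$. The $H$-bundle $\operatorname{Hom}(W\times E_y,E|_W)$ is admissible. Proposition 4, with $U$ a point and $A=\emptyset$, gives an invariant section equal to the identity at $0$. It is invertible on an invariant neighbourhood of $0$.

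So over a smaller tube, $E$ is the pullback of the homogeneous bundle $L\times_HE_y\to L/H$. That bundle has an invariant connection, because $\operatorname{Lie}H$ has an $H$-stable complement in $\mathfrak l$. Gluing by Lemma 2 gives an invariant connection on $E$.

Since $L$ acts linearly on $V$, parallel transport along the rays $t\mapsto tx$ is an equivariant isomorphism $V\times E_0\to E$. ∎

For the adjoint representation, admissibility can be checked on the regular fibres alone.

**Proposition 6.** *Let $\mathfrak g$ be reductive and let $E$ be a Poisson vector bundle on $\mathfrak g^*=\mathfrak g$. Suppose that for every regular $x$, the group $\Gamma$ acts trivially on $E_x$, and $E_x$ is integral for the maximal torus of $G$ with Lie algebra $\mathfrak g_x$. Then $E$ is linearizable. If $E$ is Hermitian or Euclidean, the isomorphism can be chosen isometric.*

*Proof.* Regular points are dense, so $\Gamma$ acts trivially and $E$ is a $G$-bundle. We check that it is admissible.

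Let $x$ be regular, $\mathfrak h=\mathfrak g_x$ and $\mathfrak m=[\mathfrak h,\mathfrak g]$. The map
$$\mathfrak m\times\mathfrak h\to\mathfrak g,\qquad(Y,y)\mapsto\exp(Y)y$$
is a local diffeomorphism at $(0,x)$. It is covered by the bundle map $\mathfrak m\times E|_{\mathfrak h}\to E$, $(Y,e)\mapsto\exp(Y)e$. Both maps are $\mathfrak h$-equivariant.

All fibres of $E|_{\mathfrak h}$ are integral, by closedness. So $E|_{\mathfrak h}\otimes\mathbb C$ splits into smooth weight subbundles, the projections being integrals over a compact torus. Choose a local frame adapted to this splitting, coordinates on $\mathfrak h$ centred at $x$, and root coordinates on $\mathfrak m_{\mathbb C}$. Monomials times frame vectors give a basis of $J^k_xE\otimes\mathbb C$ consisting of integral weight vectors. Thus $J^k_xE$ is integral for the maximal torus and for all its subtori.

Now let $\mathbf S$ be any $\mathbb R$-torus. It lies in a maximal $\mathbb R$-torus, so the fixed space $\mathfrak g^{\mathfrak s}$ contains a Cartan subalgebra. Regular points are therefore dense in $\mathfrak g^{\mathfrak s}$. By closedness, $J^k_pE$ is integral for all $p\in\mathfrak g^{\mathfrak s}$.

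Theorem 5 now gives an isomorphism $\Phi:\mathfrak g\times E_0\to E$. If $E$ has an invariant metric, replace $\Phi$ by $\Phi(\Phi^*\Phi)^{-1/2}$. ∎

*Proof of Theorem B.* Clearly 1 implies 2. Finite-dimensional representations of a semisimple $\mathfrak g$ come from algebraic representations of $\mathbf G'$, whose maximal tori have the weight lattice as character lattice. So 2 implies 3, and Proposition 6 shows that 3 implies 1. ∎

We will use the following observation twice.

$(\dagger)$ *If $\mathfrak h$ is a Cartan subalgebra acting trivially on $E_x$ for all regular $x\in\mathfrak h$, then $E_0$ is a trivial module.*

Indeed, by continuity the annihilator of $E_0$ is an ideal containing $\mathfrak h$, so it is all of $\mathfrak g$.

*Proof of Corollary C.* Only sufficiency needs proof. A Poisson vector field $X$ makes the trivial real line bundle into a Poisson bundle $E$, with bracket $\{f,s\}+X(f)s$.

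If $X=\{h,\cdot\}$ on a regular orbit, then $e^h$ is an invariant section over that orbit. So $\tilde G_x$ acts trivially on $E_x$ for every regular $x$. By Proposition 6 and $(\dagger)$, $E$ has a nowhere vanishing invariant section $s$. Then $X=\{\log|s|,\cdot\}$. ∎

## 5. Proof of Theorem A

Choose a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with $\mathfrak z\subset\mathfrak k$. Choose the invariant form $\langle\,,\rangle$ negative definite on $\mathfrak k$ and positive definite on $\mathfrak p$, with $\mathfrak k\perp\mathfrak p$. We use the following standard structure theory [K, Chapters VI–VII].

* $\tilde G=\exp(\mathfrak p)\tilde K$, where $\tilde K$ is the product of a compact simply connected group and the vector group $\mathfrak z(\mathfrak k)$.
* If $\mathfrak t_0\subset\mathfrak k$ is maximal abelian, then $\exp\mathfrak t_0$ contains the centre of $\tilde G$, and the centralizer of $\mathfrak t_0$ in $\mathfrak g$ is a Cartan subalgebra.
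* Every Cartan subalgebra is conjugate to a *standard* one, $\mathfrak h=\mathfrak t\oplus\mathfrak a$ with $\mathfrak t\subset\mathfrak k$ and $\mathfrak a\subset\mathfrak p$. Its roots are imaginary on $\mathfrak t$ and real on $\mathfrak a$. If $\mathfrak a=0$, its centralizer $H$ in $\tilde G$ lies in $\tilde K$.

The group $H$ is the stabilizer of each regular element of $\mathfrak h$. The map $\tilde G/H\times\mathfrak h_{\rm reg}\to\mathfrak g$ is a finite covering of an open and closed subset of $\mathfrak g_{\rm reg}$.

Hence a regular $x\in\mathfrak h$ has a small ball $D\subset\mathfrak h_{\rm reg}$ around it such that $\tilde G/H\times D\to\tilde GD$ is a diffeomorphism onto an open set. Let $\operatorname{pr}:\tilde GD\to D$ be the projection. For compact $D_0\subset D$, the set $\tilde GD_0$ is closed in $\mathfrak g$: it is closed in $\mathfrak g_{\rm reg}$, and the discriminant is bounded away from zero on it.

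Call $v\in\mathfrak h$ *free* if $v\in\mathfrak a$, or if $\mathfrak a=0$ and $v\in\mathfrak z(\mathfrak k)$. The next lemma moves regular leaves in free directions. Related Poisson vector fields occur in the non-linearizable examples of Weinstein [W] and Monnier–Zung [DZ, §4.3]. Here we also need completeness.

**Lemma 7.** *Let $v$ be free and $\varphi\in C_c^\infty(D)$. There is a complete Poisson vector field $X$ on $\mathfrak g$, supported in $\tilde G\cdot\operatorname{supp}\varphi$, which is $\operatorname{pr}$-related to $\varphi v$ and vanishes wherever $\varphi\circ\operatorname{pr}$ does.*

*Proof.* We first construct a homomorphism $\chi:H\to\mathbb R$ with $d\chi=\langle v,\cdot\rangle$, and a smooth function $f:\tilde G\to\mathbb R$, with two properties:

* $f(gh)=f(g)+\chi(h)$ for $h\in H$;
* for each $\xi\in\mathfrak g$, the function $c_\xi(g)=\frac d{dt}\big|_0f(\exp(t\xi)g)$ is bounded.

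*Case $v\in\mathfrak a$.* Let $P\subset G$ be the parabolic subgroup defined by the nonnegative eigenspaces of $\operatorname{ad}v$, with Langlands decomposition $P=M_PA_PN_P$. Its Levi factor $M_PA_P$ contains the image of $H$. Define $\chi(man)=\langle v,\log a\rangle$, a homomorphism on $P$.

Let $K$ be the image of $\tilde K$ in $G$. Then $G=KP$, and $\chi$ vanishes on $K\cap P$. So $f(kp)=\chi(p)$ defines a smooth function on $G$. Each $c_\xi$ descends to the compact space $G/P$, hence is bounded. Pull $f$ and $\chi$ back to $\tilde G$ and $H$.

*Case $\mathfrak a=0$, $v\in\mathfrak z(\mathfrak k)$.* Integrate $\langle v,\cdot\rangle$ to a homomorphism $\chi:\tilde K\to\mathbb R$, and put $f(\exp(Y)k)=\chi(k)$ for $Y\in\mathfrak p$.

Write $\exp(t\xi)\exp Y=\exp(Y_t)k_t$. Let $\kappa=\dot k_0\in\mathfrak k$ and $\Theta=\frac12\operatorname{ad}Y$. Differentiating at $t=0$ gives
$$e^{-\Theta}\xi=\frac{\sinh\Theta}{\Theta}\,\dot Y_0+e^{\Theta}\kappa.$$
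The first term on the right lies in $\mathfrak p$. Taking $\mathfrak k$-components gives $\kappa=\xi_{\mathfrak k}-\tanh(\Theta)\xi_{\mathfrak p}$. The operator $\Theta$ is symmetric for the Cartan inner product, so $\|\tanh\Theta\|\le1$. Thus $c_\xi=\langle v,\kappa\rangle$ is bounded.

In both cases $c_\xi$ is right $H$-invariant. Define $X$ by
$$\langle X(gy),\xi\rangle=\varphi(y)\,c_\xi(g)\qquad(y\in D),$$
and by zero outside $\tilde GD$. It is smooth and bounded, hence complete.

A vector field is Poisson exactly when $\xi\mapsto\langle X,\xi\rangle$ is a Lie algebra cocycle with values in $C^\infty(\mathfrak g^*)$. This holds here, because the pullback of that cochain to $\tilde G\times D$ is the coboundary of $-\varphi f$.

Finally, for $\eta\in\mathfrak h$, taking $\xi=g\eta$ gives $\langle g^{-1}X(gy),\eta\rangle=\varphi(y)\langle v,\eta\rangle$. Since $\ker d\operatorname{pr}_{gy}=g\mathfrak h^\perp$, this says that $d\operatorname{pr}(X)=\varphi v$. ∎

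Now let $E$ be a homogeneous Hermitian Poisson vector bundle. In the Euclidean case, apply Steps 1 and 2 below to the complexification. We use only that the flows from Lemma 7 lift to $E$. This also follows from the infinitesimal form of homogeneity in [G].

**Step 1. For regular $x$, the algebra $\mathfrak g_x$ acts trivially on $E_x$.**

We may assume that $\mathfrak h=\mathfrak g_x$ is standard. Suppose first that it contains a free vector $v\ne0$. Given $\ell\in\mathfrak h^*$, apply Lemma 7 with $\varphi(y)=\ell(y-x)$ near $x$. The resulting flow $\psi_t$ fixes $x$. On the normal space to the leaf, identified with $\mathfrak h$, it induces the linear flow generated by $w\mapsto\ell(w)v$.

The conormal space at $x$ is $\mathfrak g_x$. Its action on $E_x$ is intrinsic to the Poisson bundle: $\alpha\cdot s(x)=\{f,s\}(x)$ whenever $df_x=\alpha$. This action is skew-Hermitian, with weights $i\lambda_1,\dots,i\lambda_n$, where the $\lambda_j$ are normal vectors.

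Since $\psi_t$ lifts to $E$, its normal derivative preserves the finite set $\{\lambda_j\}$. By continuity in $t$, it fixes each $\lambda_j$. Thus $\ell(\lambda_j)v=0$ for every $\ell$, and all $\lambda_j$ vanish. So $\mathfrak h$ acts trivially on $E_x$.

Because $\tilde G$ is noncompact, some standard Cartan subalgebra has a nonzero free vector. If $\mathfrak p\ne0$, take one with $\mathfrak a\ne0$; if $\mathfrak p=0$, then $\mathfrak z(\mathfrak k)\ne0$. By $(\dagger)$, **$E_0$ is trivial**.

If $\mathfrak h$ has no nonzero free vector, then $\mathfrak h\subset\mathfrak k$ and $\tilde K$ is compact. So $\exp\mathfrak h$ is a compact torus acting fibrewise on $E|_{\mathfrak h}$. Its weight multiplicities are constant on the connected space $\mathfrak h$. It acts trivially on $E_0$, and therefore on $E_x$.

**Step 2. The centre of $\tilde G$ acts trivially on $E$.**

Let $z$ be central and put $\theta(y)=\operatorname{tr}(z|E_y)$. This is a continuous invariant function on $\mathfrak g$.

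By Step 1, on each regular leaf the formula $\nabla_{\{f,\cdot\}}s=\{f,s\}$ defines a flat connection. These connections are preserved by Poisson vector bundle automorphisms. For a path $g_r$ in $\tilde G$ starting at $1$, parallel transport along $g_ry$ is the action of $g_r$. Fix such a path ending at $z$. Then $\theta(y)$ is the trace of the holonomy of the loop $c_y:r\mapsto g_ry$.

Let $x=x_{\mathfrak t}+x_{\mathfrak a}$ be regular in a standard Cartan subalgebra. Since roots are imaginary on $\mathfrak t$ and real on $\mathfrak a$, the point $y=x_{\mathfrak t}+\lambda x_{\mathfrak a}$ is regular for every $\lambda>0$. Apply Lemma 7 around $y$, with $v=x_{\mathfrak a}$ and $\varphi=1$ near $y$.

For small $t$, the flow $\psi_t$ maps the leaf of $y$ onto the leaf of $y+tv$. Projecting the isotopy to the factor $\tilde G/H$ shows that $\psi_t\circ c_y$ and $c_{y+tv}$ are freely homotopic in that leaf. Since $\psi_t$ lifts, $\theta(y+tv)=\theta(y)$. Thus $\theta(x_{\mathfrak t}+\lambda x_{\mathfrak a})$ is constant for $\lambda>0$, and by continuity
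$$\theta(x)=\theta(x_{\mathfrak t}).$$

Choose a maximal abelian $\mathfrak t_0\subset\mathfrak k$ containing $x_{\mathfrak t}$, and let $\mathfrak h_0$ be its centralizer in $\mathfrak g$. By Step 1 and continuity, $\mathfrak h_0$ acts trivially on every fibre of $E|_{\mathfrak h_0}$. Since $z\in\exp\mathfrak t_0$, we get $\theta(x_{\mathfrak t})=\operatorname{rank}E$.

A unitary operator whose trace equals the dimension is the identity. So $z$ acts trivially on all regular fibres, and hence on $E$.

**Step 3. Conclusion.**

Steps 1 and 2 verify the hypotheses of Proposition 6. So $E$ is isometrically isomorphic to $\mathfrak g^*\times E_0$, with $E_0$ trivial. Conversely, trivial bundles are homogeneous. The semiring of homogeneous Hermitian bundles is therefore $\mathbb N$, and its Grothendieck ring is $\mathbb Z$. The compact case of the formula is [G, Corollary 4.4]. ∎

## 6. Complements

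**Jets are needed in Theorem 5.** Let $t\in\mathbb R^\times$ act on $\mathbb R^2\times\mathbb R$ by $(x,y,e)\mapsto(tx,t^{-1}y,|t|^{xy}e)$. The fibre over the only fixed point is trivial. But a linearization would give a smooth solution of $(x\partial_x-y\partial_y)u=xy$, which has no formal solution.

**The metric is needed in Theorem A.** Take $\mathfrak g=\mathfrak{sl}_2(\mathbb R)$, with quadratic Casimir $f$ positive on hyperbolic elements. By [MZ1, §§2–3], every Poisson vector field is, modulo Hamiltonian ones, of the form $X=\chi\mathsf N+\eta\mathsf T$. Here $\chi,\eta$ are Casimirs flat along $f=0$, and $\eta$ is supported in $f\ge0$. The fields $\mathsf N,\mathsf T$ are defined off $f=0$, commute, and satisfy $\mathsf Nf=1$, $\mathsf Tf=0$. The field $\mathsf T$ has nonzero period on each hyperbolic leaf.

Let $c=e^{-1/f}\mathsf T$ on $f>0$, extended by zero. Then $[X,c]=\lambda c$, where $\lambda=\chi/f^2$ is a smooth Casimir. On $\mathfrak g^*\times\mathbb C^2$ use the bracket
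$$\{h,s\}+c(h)\begin{pmatrix}0&1\\0&0\end{pmatrix}s.$$
The operator $L_X+\operatorname{diag}(0,\lambda)$ lifts $X$, and Hamiltonian fields always lift. So this bundle is homogeneous in the infinitesimal sense of [G]. It is not linearizable, because $E_0$ is trivial while the holonomy on hyperbolic leaves is not. Such examples were anticipated in [G, Example 4.6].

**The analytic half of the conjecture.** Conjecture 4.7(2) of [G] says that, for semisimple $\mathfrak g$, real analytic germs of Poisson vector bundles at $0$ are linearizable. This follows from the unitary trick of Guillemin–Sternberg [GS] and Kushnirenko, and we claim no novelty for it.

Complexify the germ over a ball in $\mathfrak g_{\mathbb C}^*$ invariant under the simply connected compact real form $G_u$. The Lie algebra of $G_u$ acts on the bundle by complete holomorphic vector fields, so $G_u$ acts. Average over $G_u$ a holomorphic section of $\operatorname{Hom}(E_0,E)$ equal to the identity at $0$. The result is holomorphic, $\mathfrak g_{\mathbb C}$-invariant and invertible near $0$. Restrict it to $\mathfrak g^*$, taking the real part if $E$ is real. With Theorem A, both parts of Ginzburg's conjecture therefore hold.
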